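\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\PP}{\mathcal P_2}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathbb E}
\newcommand{\id}{\mathbf{id}}
\newcommand{\bt}{\mathbf t}
\newcommand{\mean}{\mathsf m}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\argmin}{\operatornamewithlimits{argmin}}

\begin{document}

\title{Weak and Strong Convergence of Convex Wasserstein Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wasserstein gradient flow of a convex functional on $\PP(\Rd)$ is known to converge weakly to a minimizer, provided one exists. We settle the question of whether it also converges in the metric $W_2$. In every dimension, we give an explicit functional, finite everywhere and convex along generalized geodesics, for which no nonconstant gradient flow converges in $W_2$. The same holds for the discrete gradient flow with bounded time steps. We then prove that convergence in $W_2$ does hold for every totally convex functional, with or without an added entropy, under no growth or strict convexity assumption. As a consequence, strong convergence holds for all continuous convex functionals that attain their minimum if and only if $d\ge2$.
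\end{abstract}

\maketitle

\section*{Introduction}

Let $E$ be a convex, lower semicontinuous function on a Hilbert space, and suppose that it attains its minimum. Two basic ways to look for a minimizer are the \emph{gradient flow} and the \emph{proximal point algorithm},
\[
\frac{d}{dt}u(t)\in-\partial E(u(t)),\qquad u_{n+1}=\argmin_v\Big\{\frac{1}{2\tau}|v-u_n|^2+E(v)\Big\}.
\]
Both converge weakly to a minimizer, by theorems of Bruck \cite{Bruck}, Martinet \cite{Martinet}, and Rockafellar \cite{Rockafellar}. In finite dimensions they therefore converge strongly. In infinite dimensions they need not, as was shown by Baillon \cite{Baillon} for the flow and by G\"uler \cite{Guler} for the algorithm. Hundal \cite{Hundal} later found the same phenomenon for alternating projections; see also \cite{BMR}.

On the space $\PP(\Rd)$ of probability measures with the Wasserstein metric $W_2$, convex gradient flows describe many diffusion and aggregation equations, and the proximal point algorithm becomes the discrete gradient flow, or JKO scheme \cite{AGS}. Naldi and Savar\'e \cite{NS} proved that both converge to a minimizer \emph{weakly}, that is, narrowly and with bounded second moments. Di Marino, Naldi, and Villa \cite{DNV} extended this to varying time steps and inexact iterations. These theorems give convergence in $W_p$ for every $p<2$. They leave open the case $p=2$, which is the metric in which the problem is posed. Convergence in $W_2$ is known under further hypotheses, such as uniform convexity or compact sublevel sets \cite{AGS}, quantitative convexity of the potentials \cite{CMV,BGG}, or a dissipative confinement \cite{HRSS}. To our knowledge, neither a general proof nor a counterexample has been given.

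Since $\Rd$ is locally compact, the only possible obstruction is that a vanishing amount of mass carries part of the second moment to infinity. This is hard to arrange, because convex potential and interaction energies only bring particles closer together. We show that it nevertheless happens in every dimension. Our example is
\[
E(\mu)=A(\mu)^2\exp\Big(-2K\,\frac{B(\mu)}{A(\mu)}\Big),\qquad A(\mu)=\int|x|\,d\mu,\qquad B(\mu)=\Big(\int\rho^m\,dx\Big)^{\frac1{d(1-m)}},
\]
where $\rho$ is the density of the absolutely continuous part of $\mu$, $m$ is slightly less than $d/(d+1)$, and $K$ is large. This functional is convex along generalized geodesics, and its only minimizer is $\delta_0$. Given $\varepsilon>0$, we can choose $K$ so that \emph{every} gradient flow satisfies
\[
W_2(\mu(t),\delta_0)\ge(1-\varepsilon)\,W_2(\mu(0),\delta_0)\quad\text{for all }t\ge0
\]
(Theorem \ref{thm:counter}). As in the examples of Baillon and Hundal, the trajectory keeps turning toward new directions while its norm barely decreases. Those examples are built around a chosen trajectory. Ours comes from a slope inequality valid on the whole space, which is why it applies to all initial data.

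We then show that this cannot happen for the free energies most often met in applications. If $G$ is convex along arbitrary couplings, or \emph{totally convex}, and $G+\beta\Ent$ attains its minimum for some $\beta\ge0$, then its gradient flow and discrete gradient flow converge in $W_2$ (Theorem \ref{thm:strong}). This covers McKean--Vlasov equations with arbitrary convex confinement and interaction potentials, starting from data with only a finite second moment. Here we use the Lagrangian description of totally convex functionals due to Cavagnari, Savar\'e, and Sodini \cite{CSS}. The main new step is to show that the mere existence of a minimizer forces a uniform inward drift at large distances. Together, the two theorems give a dichotomy for continuous convex functionals: strong convergence always holds when $d\ge2$, and it can fail when $d=1$ (Corollary \ref{cor:dichotomy}).

Formally, our counterexample is a fast diffusion equation with a confining drift, both with coefficients that depend on the solution. Our positive result allows linear diffusion. We do not decide which nonlinear diffusions may replace the entropy in Theorem \ref{thm:strong}, and it would be interesting to locate the boundary between the two behaviors.

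\section{Generalized Geodesics and a Slope Inequality}

Sections \ref{sec:metric} and \ref{sec:flow} collect the known results that we use. In section \ref{sec:spread}, we isolate the properties required of the functional $B$ and verify them in two cases. In section \ref{sec:slope}, we construct $E$ and bound its slope from below.

\subsection{Wasserstein Metric and Convexity}\label{sec:metric}
Continuity and semicontinuity on $\PP(\Rd)$ always refer to $W_2$. A sequence converges in $W_2$ if and only if it converges narrowly and $|x|^2$ is uniformly integrable along it \cite[Proposition 7.1.5]{AGS}. We write
\[
\|\mu\|=W_2(\mu,\delta_0),\qquad A(\mu)=\int|x|\,d\mu,\qquad \mean(\mu)=\int x\,d\mu,\qquad D_\lambda\mu=(\lambda\,\id)\#\mu .
\]
A functional $F$ is \emph{$k$-homogeneous} if $F(D_\lambda\mu)=\lambda^kF(\mu)$ for $\lambda>0$. If $C(\mu,\nu)$ is the maximum of $\int x\cdot y\,d\gamma$ over couplings $\gamma$ of $\mu$ and $\nu$, then
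\begin{equation}\label{eq:cone}
W_2^2(\mu,D_\lambda\nu)=\|\mu\|^2-2\lambda\,C(\mu,\nu)+\lambda^2\|\nu\|^2,\qquad\lambda\ge0 .
\end{equation}

\begin{defi}
A \emph{generalized geodesic} from $\mu_0$ to $\mu_1$ with base $\omega$ is a curve $\mu_\alpha=((1-\alpha)x_2+\alpha x_3)\#\gamma$, $\alpha\in[0,1]$, where $\gamma\in\PP((\Rd)^3)$ couples $\omega,\mu_0,\mu_1$ and its $(1,2)$ and $(1,3)$ marginals are optimal. A functional $E$ is \emph{convex along generalized geodesics} if any $\omega,\mu_0,\mu_1$ admit such a curve with
\begin{equation}\label{eq:convex}
E(\mu_\alpha)\le(1-\alpha)E(\mu_0)+\alpha E(\mu_1),\qquad\alpha\in[0,1].
\end{equation}
It is \emph{convex along geodesics} if this holds whenever $\omega=\mu_0$. It is \emph{totally convex} if \eqref{eq:convex} holds for $\mu_\alpha=((1-\alpha)x+\alpha y)\#\gamma$ and every coupling $\gamma$ of $\mu_0$ and $\mu_1$. A functional is \emph{concave} in one of these senses if its negative is convex.
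\end{defi}

If $V$ and $W$ are convex and lower semicontinuous, then $\int V\,d\mu$ and $\iint W(x-y)\,d\mu\,d\mu$ are totally convex and lower semicontinuous. In particular, $A$ is totally convex. The entropy $\Ent(\mu)$ equals $\int\rho\log\rho\,dx$ if $\mu=\rho\,dx$, and $+\infty$ otherwise. It is lower semicontinuous and convex along generalized geodesics \cite[Section 9.3]{AGS}, and $\Ent(\mu)\ge-\frac12\|\mu\|^2-\frac d2\log 2\pi$.

\subsection{Gradient Flow and Discrete Gradient Flow}\label{sec:flow}
We work in the following class.

\begin{as}\label{as}
$E:\PP(\Rd)\to\R\cup\{+\infty\}$ is proper, lower semicontinuous, and convex along generalized geodesics, and $E(\mu)\ge-C(1+\|\mu\|^2)$ for some $C$.
\end{as}

Let $D(E)=\{E<+\infty\}$. The \emph{slope} of $E$ at $\mu\in D(E)$ and the functional minimized in one step of the algorithm are
\[
|\partial E|(\mu)=\limsup_{\nu\to\mu}\frac{(E(\mu)-E(\nu))^+}{W_2(\mu,\nu)},\qquad\Phi(\tau,\mu;\nu)=\frac1{2\tau}W_2^2(\mu,\nu)+E(\nu).
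\]
We set $|\partial E|=+\infty$ outside $D(E)$. For $\tau>0$ and $\mu\in\overline{D(E)}$, the functional $\Phi(\tau,\mu;\cdot)$ has a unique minimizer $J_\tau\mu$. By \cite[Theorems 4.1.2 and 3.1.6]{AGS},
\begin{gather}
\Phi(\tau,\mu;J_\tau\mu)+\frac1{2\tau}W_2^2(J_\tau\mu,\nu)\le\Phi(\tau,\mu;\nu)\quad\text{for all }\nu,\label{eq:evi}\\
|\partial E|(J_\tau\mu)\le\frac1\tau W_2(\mu,J_\tau\mu)\le|\partial E|(\mu).\label{eq:slopes}
\end{gather}
A \emph{discrete gradient flow} is a sequence $\mu_{n+1}=J_{\tau_n}\mu_n$ with $\mu_0\in\overline{D(E)}$ and $\sum_n\tau_n=+\infty$. The \emph{gradient flow} is the semigroup
\begin{equation}\label{eq:exp}
S(t)\mu=\lim_{n\to\infty}J_{t/n}^n\mu,\qquad\mu\in\overline{D(E)},
\end{equation}
where the limit is in $W_2$. It satisfies $|\partial E|(S(t)\mu)<+\infty$ for $t>0$, as well as
\begin{equation}\label{eq:error}
W_2(S(n\tau)\mu,J_\tau^n\mu)\le\tau|\partial E|(\mu),\qquad W_2(S(t)\mu,S(s)\mu)\le|t-s|\,|\partial E|(\mu).
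\end{equation}
These facts are contained in \cite[Theorems 4.0.4 and 2.4.15]{AGS}; for \eqref{eq:exp} and the second inequality, see also \cite{Craig}. It will matter that the first inequality in \eqref{eq:error} is uniform in $n$.

\begin{thm}[weak convergence, \cite{NS} and {\cite[Theorem 1.1]{DNV}}]\label{thm:weak}
Suppose $E$ satisfies Assumption \ref{as} and attains its minimum. Then every gradient flow and every discrete gradient flow has bounded second moments and converges to a minimizer in $W_p$ for all $1\le p<2$.
\end{thm}

\subsection{Spread Functionals}\label{sec:spread}
We need a concave functional that is controlled by the second moment but not by the first.

\begin{defi}\label{def:spread}
A $1$-homogeneous functional $B:\PP(\Rd)\to[0,+\infty)$ is a \emph{spread functional} if there are $\theta\in(0,1)$ and $c_0,C_0>0$ such that
\begin{enumerate}[(i)]
\item $B$ is upper semicontinuous and concave along generalized geodesics;
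\item $B(\mu)\le C_0A(\mu)^\theta\|\mu\|^{1-\theta}$ for all $\mu$;
\item for each $\ell\in(0,1]$, some $\sigma_\ell$ satisfies $\|\sigma_\ell\|\le1$, $A(\sigma_\ell)\le\ell$, and $B(\sigma_\ell)\ge c_0\ell^\theta$.
\end{enumerate}
\end{defi}

Our first example rests on two classical arguments: the proof of Carlson's inequality gives (ii), and McCann's proof of displacement convexity \cite{McCann} gives (i).

\begin{prop}\label{prop:Bm}
Let $\max\{1-\frac1d,\frac d{d+2}\}<m<\frac d{d+1}$ and $s=d(1-m)$. For $\mu=\rho\,dx+\mu^{\rm sing}$, set $U(\mu)=\int\rho^m\,dx$. Then $B=U^{1/s}$ is a spread functional.
\end{prop}

\begin{proof}
The range of $m$ is nonempty, and it gives $0<s<1$ and $m<s<2m$. Let $\theta=2m/s-1\in(0,1)$. A change of variables shows that $U$ is $s$-homogeneous.

First, we prove (ii). By H\"older's inequality,
\begin{equation}\label{eq:holder}
\int_{|x|\le R}\rho^m\le CA(\mu)^mR^{s-m},\qquad\int_{|x|>R}\rho^m\le C\|\mu\|^{2m}R^{s-2m}.
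\end{equation}
For $\mu\ne\delta_0$, take $R=\|\mu\|^2/A(\mu)$. This gives $U(\mu)\le2CA(\mu)^{2m-s}\|\mu\|^{2(s-m)}$, which is (ii).

For (iii), let $\sigma_\ell$ be $(1-\ell^2)\delta_0$ plus $\ell^2$ times the uniform probability measure on $\{|x|\le1/\ell\}$. Then $\|\sigma_\ell\|\le1$ and $A(\sigma_\ell)\le\ell$, and $U(\sigma_\ell)$ is a positive constant times $\ell^{2m-s}$.

Next, we show that $U$ is upper semicontinuous. Let $\eta_\delta$ be a standard mollifier. The map $\mu\mapsto U(\mu*\eta_\delta)$ is continuous, by bounded convergence on balls and the second bound in \eqref{eq:holder}. By Jensen's inequality, $(\mu*\eta_\delta)^m\ge\rho^m*\eta_\delta$, so $U(\mu*\eta_\delta)\ge U(\mu)$. As $\delta\to0$, the functions $(\mu*\eta_\delta)^m$ converge to $\rho^m$ almost everywhere. They are bounded in $L^{1/m}$ and have uniformly small tails by \eqref{eq:holder}. Thus $U(\mu)=\inf_\delta U(\mu*\eta_\delta)$ is an infimum of continuous functionals.

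It remains to prove concavity. Suppose first that the base $\omega$ has a density, also denoted $\omega$. Let $\bt=\nabla\phi$, with $\phi$ convex and finite $\omega$-almost everywhere. Split the set where $\omega>0$ and the Alexandrov Hessian $D^2\phi$ exists into $N_+$, where $\det D^2\phi>0$, and $N_0$, where $\det D^2\phi=0$. The map $\bt$ is injective on $N_+$, since $\bt(x)=\bt(x')$ forces $\phi$ to be affine on $[x,x']$. By the area formula \cite[Section 5.5]{AGS}, $\bt(N_0)$ is Lebesgue null, and $\bt\#(\omega|_{N_+})$ has density $(\omega/\det D^2\phi)\circ\bt^{-1}$ on $\bt(N_+)$. Hence $U(\bt\#\omega)=\int(\det D^2\phi)^{1-m}\omega^m\,dx$, that is,
\[
B(\bt\#\omega)=\Big(\int\big[(\det D^2\phi)^{1/d}\big]^s\,\omega^m\,dx\Big)^{1/s}.
\]
The function $\det^{1/d}$ is concave on positive semidefinite matrices. Since $s<1$, the $L^s$ quasinorm is concave and nondecreasing on nonnegative functions. So the right side is concave in $\phi$. Applying this to the Brenier potentials from $\omega$ to $\mu_0$ and $\mu_1$ gives concavity along the generalized geodesic.

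For general $\omega$, take absolutely continuous $\omega_n\to\omega$. The associated couplings of $\omega_n,\mu_0,\mu_1$ have convergent marginals, so a subsequence converges in $W_2$. The limit induces a generalized geodesic with base $\omega$, by stability of optimal plans \cite[Proposition 7.1.3]{AGS}. The concavity inequality passes to the limit by upper semicontinuity.
\end{proof}

In one dimension, there is also a continuous example.

\begin{prop}\label{prop:B1}
Let $d=1$, let $Q_\mu$ be the quantile function of $\mu$, and let $w(z)=(1-z)^{-1/4}-z^{-1/4}$. Then $B(\mu)=\int_0^1Q_\mu w\,dz$ is a continuous spread functional.
\end{prop}

\begin{proof}
Since $w$ is increasing with mean zero, $B\ge0$. Since $w\in L^2(0,1)$ and $W_2(\mu,\nu)=\|Q_\mu-Q_\nu\|_{L^2}$, $B$ is continuous. The law of $(Q_\omega,Q_{\mu_0},Q_{\mu_1})$ induces a generalized geodesic along which the quantile function, and hence $B$, is affine. This proves (i).

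We have $|w(z)|\le\min\{z,1-z\}^{-1/4}$. Splitting the integral according to whether $\min\{z,1-z\}\ge\delta$ gives $B(\mu)\le\delta^{-1/4}A(\mu)+2\delta^{1/4}\|\mu\|$. The choice $\delta=A(\mu)^2/\|\mu\|^2$ yields (ii) with $\theta=1/2$.

Finally, let $\sigma_\ell=(1-\ell^2)\delta_0+\frac{\ell^2}2(\delta_{-1/\ell}+\delta_{1/\ell})$, so that $\|\sigma_\ell\|=1$ and $A(\sigma_\ell)=\ell$. Because $|w(z)|\ge(1-3^{-1/4})z^{-1/4}$ for $z\le1/4$, we get $B(\sigma_\ell)\ge\frac2\ell\int_0^{\ell^2/4}|w|\,dz\ge c_0\ell^{1/2}$.
\end{proof}

\subsection{Slope Inequality}\label{sec:slope}
Fix a spread functional $B$ and $K\ge1$. For $b\ge0$, let $f(a,b)=ae^{-Kb/a}$ if $a>0$, and $f(0,b)=0$. Define
\begin{equation}\label{eq:E}
F(\mu)=f(A(\mu),B(\mu)),\qquad E(\mu)=F(\mu)^2,\qquad q(\mu)=\frac{E(\mu)}{\|\mu\|^2}\quad(\mu\ne\delta_0).
\end{equation}

\begin{lem}\label{lem:E}
$F$ and $E$ are finite and satisfy Assumption \ref{as}. They are homogeneous of degrees $1$ and $2$, they vanish only at $\delta_0$, and $0<q\le1$. If $B$ is continuous, so is $E$.
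\end{lem}

\begin{proof}
On $[0,\infty)^2$, the function $f$ is continuous, nondecreasing in $a$, and nonincreasing in $b$. It is convex, being the perspective of $b\mapsto e^{-Kb}$. Since $A$ is continuous and totally convex, Definition \ref{def:spread}(i) shows that $F$ is lower semicontinuous and convex along generalized geodesics. As $F\ge0$, the same holds for $F^2$. The remaining claims follow from the formula for $f$ and the bound $F\le A\le\|\cdot\|$.
\end{proof}

Moving $\mu$ toward $\delta_0$ by dilation shows that $|\partial E|(\mu)\ge2E(\mu)/\|\mu\|$. The next result says that there is always a much steeper direction.

\begin{thm}[slope inequality]\label{thm:slope}
There is $c_*>0$, depending only on $\theta,c_0,C_0$, such that for all $K\ge1$ and $\mu\ne\delta_0$,
\[
|\partial E|(\mu)\ge\Lambda(q(\mu))\,\frac{E(\mu)}{\|\mu\|},\qquad\text{where }\Lambda(r)=c_*\max\{K,\log(1/r)\}.
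\]
\end{thm}

\begin{proof}
Both sides are $1$-homogeneous, so we may assume $\|\mu\|=1$. Let $a=A(\mu)\in(0,1]$ and $b=B(\mu)\le C_0a^\theta$. Fix $\kappa\in(0,1]$ with $(1+C_0)\kappa\le\frac12c_0\kappa^\theta$, and let $\sigma=\sigma_{\kappa a}$.

Let $\gamma$ be an optimal plan from $\mu$ to $\sigma$ inducing a geodesic $\mu_\alpha$ along which $B$ is concave. For $t>0$, set
\[
\mu^t=(x+ty)\#\gamma=D_{1+t}\,\mu_{t/(1+t)}.
\]
Then $W_2(\mu,\mu^t)\le t$, $A(\mu^t)\le a+tA(\sigma)$, and $B(\mu^t)\ge b+tB(\sigma)$. By the monotonicity of $f$,
\[
E(\mu^t)\le f\big(a+tA(\sigma),\,b+tB(\sigma)\big)^2 .
\]
Differentiating the right side at $t=0$, we obtain
\[
|\partial E|(\mu)\ge\frac{2E(\mu)}a\Big[KB(\sigma)-\Big(1+\frac{Kb}a\Big)A(\sigma)\Big].
\]
The first term in brackets is at least $Kc_0\kappa^\theta a^\theta$. The second is at most $\kappa(a+Kb)\le\kappa K(1+C_0)a^\theta$. By the choice of $\kappa$,
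\[
|\partial E|(\mu)\ge c_0\kappa^\theta\,Ka^{\theta-1}E(\mu).
\]
On the other hand, with $C_1=\frac2{1-\theta}+2C_0$,
\[
\log(1/q(\mu))=2\log(1/a)+2Kb/a\le C_1Ka^{\theta-1}.
\]
Also $K\le C_1Ka^{\theta-1}$. The result follows with $c_*=c_0\kappa^\theta/C_1$.
\end{proof}

\section{Failure of Strong Convergence}

Throughout this section, $E$ is given by \eqref{eq:E} with $K\ge\max\{1,4/c_*\}$, so that $\Lambda\ge4$. In section \ref{sec:onestep}, we show that the second moment lost in one step is controlled by the decrease of $q$. In section \ref{sec:counter}, we sum these bounds.

\subsection{Loss of Second Moment in One Step}\label{sec:onestep}

\begin{prop}\label{prop:onestep}
Let $\mu\ne\delta_0$, $\tau>0$, and $\nu=J_\tau\mu$. Then $\nu\ne\delta_0$, $q(\nu)\le q(\mu)$, and
\[
\log\frac{\|\mu\|^2}{\|\nu\|^2}\le11\tau\big(q(\mu)-q(\nu)\big)+16\int_{q(\nu)}^{q(\mu)}\frac{dr}{r\Lambda(r)^2}.
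\]
\end{prop}

\begin{proof}
For small $\lambda>0$,
\[
\Phi(\tau,\mu;D_\lambda\mu)=\frac{(1-\lambda)^2}{2\tau}\|\mu\|^2+\lambda^2E(\mu)<\Phi(\tau,\mu;\delta_0),
\]
so $\nu\ne\delta_0$. We abbreviate $q=q(\mu)$, $q'=q(\nu)$, $w=W_2(\mu,\nu)$, and
\[
R=\frac{\|\mu\|^2}{\|\nu\|^2},\qquad u=\frac{w^2}{\tau E(\nu)},\qquad y=u+\frac{u^2}4 .
\]
We derive three relations among these quantities.

First, $\lambda\mapsto\Phi(\tau,\mu;D_\lambda\nu)$ is minimal at $\lambda=1$. By \eqref{eq:cone}, this gives $C(\mu,\nu)=\|\nu\|^2+2\tau E(\nu)$. Hence $\|\mu\|^2=\|\nu\|^2+4\tau E(\nu)+w^2$, that is,
\begin{equation}\label{eq:R}
R=1+\tau q'(4+u).
\end{equation}
Second, comparing $\nu$ with the points of a geodesic from $\nu$ to $\mu$ along which $F$ is convex gives
\[
\frac{w^2}{2\tau}+F(\nu)^2\le\frac{(1-\alpha)^2w^2}{2\tau}+\big((1-\alpha)F(\nu)+\alpha F(\mu)\big)^2,\qquad\alpha\in[0,1].
\]
Differentiating at $\alpha=0$ yields $F(\mu)/F(\nu)\ge1+u/2$. Squaring,
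\begin{equation}\label{eq:y}
Rq/q'=E(\mu)/E(\nu)\ge1+y .
\end{equation}
Third, \eqref{eq:slopes} and Theorem \ref{thm:slope} give $w/\tau\ge\Lambda(q')E(\nu)/\|\nu\|$, so $u\ge\tau q'\Lambda(q')^2$. Inserting this in \eqref{eq:R} and then using \eqref{eq:y},
\begin{equation}\label{eq:ratio}
R\le1+\frac{4y}{\Lambda(q')^2}\le1+\frac y4,\qquad\frac q{q'}\ge\frac{1+y}{1+y/4}\ge1 .
\end{equation}

Suppose $y\le1$. Then $\log(q/q')\ge y/2-y/4=y/4$. Since $\Lambda$ is nonincreasing,
\[
\log R\le\frac{4y}{\Lambda(q')^2}\le\frac{16\log(q/q')}{\Lambda(q')^2}\le16\int_{q'}^q\frac{dr}{r\Lambda(r)^2}.
\]

Suppose instead $y>1$. Then \eqref{eq:ratio} gives $q/q'\ge8/5$, so $q\le\frac83(q-q')$. Since $(4+u)^2\le16(1+y)$, relations \eqref{eq:R} and \eqref{eq:y} give $R-1\le4\tau\sqrt{Rqq'}\le4\tau q\sqrt R$. Therefore
\[
\log R\le\sqrt R-\frac1{\sqrt R}\le4\tau q\le11\tau(q-q').\qedhere
\]
\end{proof}

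\subsection{A Counterexample in Every Dimension}\label{sec:counter}

\begin{thm}[failure of strong convergence]\label{thm:counter}
Let $d\ge1$ and $\varepsilon\in(0,1)$. Let $B$ be a spread functional, for instance that of Proposition \ref{prop:Bm}. For $K$ large enough, the functional $E=A^2e^{-2KB/A}$ is finite, satisfies Assumption \ref{as}, and has $\delta_0$ as its only minimizer. Moreover, for every $\mu\in\PP(\Rd)$:
\begin{enumerate}[(i)]
\item the gradient flow converges to $\delta_0$ in $W_p$ for all $p<2$, but
\[
W_2(S(t)\mu,\delta_0)\ge(1-\varepsilon)W_2(\mu,\delta_0)\quad\text{for all }t\ge0;
\]
\item every discrete gradient flow with $\mu_0=\mu$ and time steps $\tau_n\le\bar\tau$ converges to $\delta_0$ in $W_p$ for all $p<2$, but
\[
W_2(\mu_n,\delta_0)\ge(1-\varepsilon)e^{-6\bar\tau}W_2(\mu,\delta_0)\quad\text{for all }n\ge0.
\]
\end{enumerate}
In particular, neither converges in $W_2$ unless $\mu=\delta_0$. When $d=1$, the functional $E$ may be taken continuous.
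\end{thm}

\begin{remark}[symmetry]
In a Hilbert space, the gradient flow of an even convex function converges strongly \cite{Bruck}. With $B$ as in Proposition \ref{prop:Bm}, our functional is invariant under all orthogonal maps of $\Rd$, so this kind of symmetry does not help in the Wasserstein metric.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The properties of $E$ follow from Lemma \ref{lem:E} and Proposition \ref{prop:B1}. The convergence in $W_p$ follows from Theorem \ref{thm:weak}. For the lower bounds, we may assume $\mu\ne\delta_0$. We compute
\[
\int_0^1\frac{dr}{r\Lambda(r)^2}=\frac1{c_*^2}\int_0^\infty\frac{dz}{\max\{K,z\}^2}=\frac2{c_*^2K}.
\]
Along a discrete gradient flow, $q(\mu_n)$ is nonincreasing and lies in $(0,1]$. Summing Proposition \ref{prop:onestep} therefore gives
\[
\log\frac{\|\mu\|^2}{\|\mu_n\|^2}\le11\bar\tau+\frac{32}{c_*^2K}.
\]
This proves (ii) once $\exp(-16/(c_*^2K))\ge1-\varepsilon$. Taking $\bar\tau=t/n$ and letting $n\to\infty$ in \eqref{eq:exp} proves (i).
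\end{proof}

\section{Strong Convergence for Totally Convex Functionals with Entropy}

We now consider $E=G+\beta\Ent$, where $G$ is proper, lower semicontinuous, and totally convex, and $\beta\ge0$. When $\beta=0$, we mean $E=G$. Section \ref{sec:lift} recalls how to lift $G$ to a Hilbert space. In section \ref{sec:confine}, we show that near a minimizer the force exerted by $G$ must point inward at large distances. Section \ref{sec:tail} turns this into an estimate on the tails of the discrete gradient flow, and section \ref{sec:strong} concludes.

\subsection{Lifting to a Hilbert Space}\label{sec:lift}
The facts in this section are part of the theory of Cavagnari, Savar\'e, and Sodini \cite{CSS}. We include short proofs for the reader's convenience.

Let $\HH=L^2([0,1];\Rd)$. We regard its elements as random variables, write $\EE$ for the integral over $[0,1]$, and set $\hat G(X)=G(\law X)$. Every coupling is the law of a pair of elements of $\HH$, so $G$ is totally convex exactly when $\hat G$ is convex. For $X\in\HH$ and $\nu\in\PP(\Rd)$,
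\begin{equation}\label{eq:lift}
\inf\{\|X-Y\|_\HH:\law Y=\nu\}=W_2(\law X,\nu).
\end{equation}
To see this, let $(X',Y')$ realize an optimal plan and partition $\Rd$ into small cubes $Q$. Choose a measure preserving bijection $j$ of $[0,1]$, modulo null sets, that maps each $\{X\in Q\}$ onto $\{X'\in Q\}$, and take $Y=Y'\circ j$.

\begin{lem}\label{lem:monotone}
If $\Xi\in\partial\hat G(Y)$, then the law of $(Y,\Xi)$ has monotone support: any two of its points satisfy $(y-y')\cdot(\xi-\xi')\ge0$.
\end{lem}

\begin{proof}
Suppose two points violate the inequality. Choose disjoint sets $I,I'\subset[0,1]$ of equal positive measure on which $(Y,\Xi)$ is close to the first and second point, respectively. Let $j$ be a measure preserving involution that exchanges $I$ and $I'$ and fixes everything else. Then
\[
0=\hat G(Y\circ j)-\hat G(Y)\ge\langle\Xi,Y\circ j-Y\rangle_\HH=-\int_I(\Xi-\Xi\circ j)\cdot(Y-Y\circ j)>0,
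\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:total}
If $d\ge2$ and $G:\PP(\Rd)\to\R$ is continuous and convex along geodesics, then $G$ is totally convex.
\end{lem}

\begin{proof}
By continuity, it suffices to check \eqref{eq:convex} for a dense set of couplings. Consider $\gamma=\frac1N\sum_i\delta_{(x_i,y_i)}$. Since $d\ge2$, after a small perturbation the vectors $x_i-x_j$ and $y_i-y_j$ are linearly independent for all $i\ne j$. The points $(1-\alpha)x_i+\alpha y_i$ are then distinct for every $\alpha\in[0,1]$. On every sufficiently short interval of times, the induced curve $\mu_\alpha$ is thus the unique geodesic between its endpoints. Hence $\alpha\mapsto G(\mu_\alpha)$ is locally convex, and so it is convex.
\end{proof}

\subsection{Confinement Near a Minimizer}\label{sec:confine}
In the next lemma, $\Xi$ stands for the gradient of $G$, and $Z$ for the gradient of $G+\Ent$.

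\begin{lem}\label{lem:confine}
Let $\mu^*\in\PP(\Rd)$ be absolutely continuous with mean zero, and let $M>0$. There are $\delta,c,R_0>0$ with the following property. Suppose $Y,\Xi,Z\in\HH$ and $\nu=\law Y$ satisfy
\[
W_1(\nu,\mu^*)<\delta,\qquad\|\nu\|<M,\qquad\|Z\|_\HH<\delta .
\]
Suppose also that the law of $(Y,\Xi)$ has monotone support, and that
\begin{equation}\label{eq:EL}
\EE[\Xi\cdot\zeta(Y)]=\EE[\nabla\cdot\zeta(Y)]+\EE[Z\cdot\zeta(Y)]
\end{equation}
for every $C^1$ vector field $\zeta$ with bounded derivative. Then $\Xi\cdot Y\ge c|Y|$ almost surely on $\{|Y|\ge R_0\}$.
\end{lem}

\begin{proof}
Let $h(z)=\chi(z/L)z$, where $\chi\in C_c^\infty(\Rd)$ equals $1$ near the origin. Define the matrices
\[
\Sigma_\nu=\int z\,h(z)^T\,d\nu,\qquad\Gamma_\nu=\int Dh\,d\nu .
\]
As $L\to\infty$, $\Gamma_{\mu^*}$ tends to the identity and $\Sigma_{\mu^*}$ tends to the covariance of $\mu^*$, which is positive definite. Fix $L$ so large that $\Sigma_{\mu^*}$ is invertible and $(\Sigma_{\mu^*}^{-1}e)\cdot\Gamma_{\mu^*}e>0$ for every unit vector $e$. For $\lambda>0$, set
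\[
v=\Sigma_\nu^{-1}\big(\lambda e-\mean(\nu)\big).
\]
The quantities $\mean(\nu)$, $\Sigma_\nu$, and $\Gamma_\nu$ are continuous with respect to $W_1$, and $\mean(\mu^*)=0$. We may therefore choose $\lambda$ small, then $c>0$, and then $\delta\le2c/3$, so that
\[
|v|\sup|h|\le\tfrac12,\qquad v\cdot\Gamma_\nu e\ge4c
\]
for all unit vectors $e$ and all $\nu$ with $W_1(\nu,\mu^*)<\delta$.

Let $(y,\xi)$ lie in the support of the law of $(Y,\Xi)$, with $y\ne0$, and take $e=y/|y|$. The weight $\varphi=1+v\cdot h$ takes values in $[\frac12,\frac32]$. By the choice of $v$, it satisfies $\EE[\varphi(Y)Y]=\lambda e$. Let $\zeta(z)=\varphi(z)(y-z)$. Monotonicity gives $\EE[(\xi-\Xi)\cdot\zeta(Y)]\ge0$, so by \eqref{eq:EL},
\[
\big(|y|\,\EE[\varphi(Y)]-\lambda\big)\,\xi\cdot e\ge\EE[\nabla\cdot\zeta(Y)]+\EE[Z\cdot\zeta(Y)].
\]
Since $\nabla\cdot\zeta(z)=v\cdot Dh(z)(y-z)-d\,\varphi(z)$, the first term on the right is at least $4c|y|-C$, where $C$ depends only on $h$ and $d$. The second is at least $-\frac32\delta(|y|+M)\ge-c(|y|+M)$.

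Choose $R_0>2\lambda$ with $cR_0\ge C+cM$. For $|y|\ge R_0$, the right side is at least $2c|y|$, while $0<|y|\,\EE[\varphi(Y)]-\lambda\le\frac32|y|$. Hence $\xi\cdot e\ge c$.
\end{proof}

\subsection{Tail Inequality}\label{sec:tail}
Fix $\mu^*,M,\delta,c,R_0$ as in Lemma \ref{lem:confine}. Let $\kappa=c/4$, and enlarge $R_0$ so that $(d-1)/R_0\le\kappa$. Define
\[
\Psi(r)=\begin{cases}e^{\kappa r},&r\le0,\\1+\kappa r+\frac12\kappa^2r^2,&r\ge0.\end{cases}
\]
This function is $C^2$, increasing, and convex, with $\Psi''\le\kappa\Psi'$ and $\Psi'(r)\le\kappa e^{\kappa r}$. Let $g$ be a smooth convex function that is constant on $[0,R_0]$ and satisfies $g(r)=r$ for $r\ge R_0+2$. We measure the tails of $\nu$ by
\[
T_\nu(R)=\int\Psi\big(g(|x|)-R\big)\,d\nu(x),\qquad R\in\R .
\]
The function $T_\nu$ is $C^1$ and nonincreasing, and it tends to $0$ as $R\to+\infty$. For fixed $R$, both $T_\nu(R)$ and $T_\nu'(R)$ are continuous in $\nu$.

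\begin{prop}[tail inequality]\label{prop:tail}
Let $E=G+\Ent$ be proper, and let $\mu\in\overline{D(E)}$, $\tau>0$, and $\nu=J_\tau\mu$. If
\begin{equation}\label{eq:near}
W_1(\nu,\mu^*)<\delta,\qquad\|\nu\|<M,\qquad W_2(\mu,\nu)<\delta\tau,
\end{equation}
then, with a constant $C_2$ that depends only on $d$, $c$, and $g$,
\begin{equation}\label{eq:tail}
T_\nu(R)-\frac{c\tau}2T_\nu'(R)\le T_\mu(R)+C_2\tau e^{-\kappa R}\quad\text{for all }R\in\R .
\end{equation}
\end{prop}

\begin{proof}
The convex function $\hat G$ has an affine minorant, so $E$ satisfies Assumption \ref{as}.

Suppose first that $\hat G$ is finite and differentiable. Let $(X,Y)$ realize an optimal plan from $\mu$ to $\nu$, and set $\Xi=\nabla\hat G(Y)$ and $Z=(X-Y)/\tau$. Let $\zeta$ be a $C^1$ vector field with bounded derivative. For small $|t|$, the map $\id+t\zeta$ is a diffeomorphism, and $\Phi(\tau,\mu;(\id+t\zeta)\#\nu)$ is at most
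\[
\frac1{2\tau}\|X-Y-t\zeta(Y)\|_\HH^2+\hat G(Y+t\zeta(Y))+\Ent(\nu)-\EE\big[\log\det(I+tD\zeta(Y))\big],
\]
with equality at $t=0$. This expression is therefore minimal at $t=0$, and differentiating gives \eqref{eq:EL}. By Lemmas \ref{lem:monotone} and \ref{lem:confine}, $\Xi\cdot Y\ge c|Y|$ almost surely on $\{|Y|\ge R_0\}$.

The function $\psi(x)=\Psi(g(|x|)-R)$ is convex and $C^2$, with bounded Hessian. By convexity and \eqref{eq:EL} with $\zeta=\nabla\psi$,
\[
T_\nu(R)-T_\mu(R)\le-\tau\,\EE[Z\cdot\nabla\psi(Y)]=\tau\,\EE\big[\Delta\psi(Y)-\Xi\cdot\nabla\psi(Y)\big].
\]
Below, $\Psi'$ and $\Psi''$ are evaluated at $g(|Y|)-R$. On $\{|Y|\ge R_0+2\}$,
\[
\Delta\psi(Y)-\Xi\cdot\nabla\psi(Y)\le\Psi''+\Big(\frac{d-1}{R_0}-c\Big)\Psi'\le-\frac c2\Psi' .
\]
On $\{|Y|<R_0+2\}$, we have $\Xi\cdot\nabla\psi(Y)\ge0$, because $\nabla\psi$ vanishes on $\{|x|\le R_0\}$ and points outward elsewhere. On the same set, $\Delta\psi(Y)+\frac c2\Psi'\le C\Psi'\le C_2e^{-\kappa R}$. Since $\EE[\Psi']=-T_\nu'(R)$, this proves \eqref{eq:tail}.

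For general $G$, let
\[
G_\eta(\sigma)=\inf_{\sigma'}\Big\{G(\sigma')+\frac1{2\eta}W_2^2(\sigma,\sigma')\Big\}.
\]
By \eqref{eq:lift}, its lift is the Moreau envelope of $\hat G$. This envelope is finite, convex, and differentiable, and it increases to $\hat G$ as $\eta\downarrow0$ \cite[Proposition 2.11]{Brezis}. So $G_\eta+\Ent$ satisfies Assumption \ref{as} and has dense domain. Let $\Phi_\eta$ be the functional $\Phi(\tau,\mu;\cdot)$ associated to it, and let $\nu_\eta$ be its minimizer.

The values $\Phi_\eta(\nu_\eta)$ increase as $\eta\downarrow0$ and are at most $\Phi(\tau,\mu;\nu)$. For $\eta'<\eta$, inequality \eqref{eq:evi} gives
\[
\frac1{2\tau}W_2^2(\nu_\eta,\nu_{\eta'})\le\Phi_\eta(\nu_{\eta'})-\Phi_\eta(\nu_\eta)\le\Phi_{\eta'}(\nu_{\eta'})-\Phi_\eta(\nu_\eta).
\]
Thus $\nu_\eta$ converges to some $\bar\nu$. For each fixed $\eta_0$, lower semicontinuity gives
\[
\Phi_{\eta_0}(\bar\nu)\le\liminf_{\eta\to0}\Phi_{\eta_0}(\nu_\eta)\le\Phi(\tau,\mu;\nu).
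\]
Letting $\eta_0\to0$ shows that $\bar\nu$ minimizes $\Phi(\tau,\mu;\cdot)$, so $\bar\nu=\nu$. The strict inequalities \eqref{eq:near} then hold for $\nu_\eta$ when $\eta$ is small. Hence \eqref{eq:tail} holds for $\nu_\eta$, and it passes to the limit.
\end{proof}

\subsection{Strong Convergence}\label{sec:strong}

\begin{thm}[strong convergence]\label{thm:strong}
Let $d\ge1$, let $G$ be proper, lower semicontinuous, and totally convex, and let $\beta\ge0$. Suppose that $E=G+\beta\Ent$ is proper and attains its minimum. Then every gradient flow and every discrete gradient flow of $E$ converges in $W_2$ to a minimizer.
\end{thm}

\begin{cor}[continuous functionals]\label{cor:dichotomy}
Consider the continuous functionals $E:\PP(\Rd)\to\R$ that are convex along geodesics and attain their minimum. All gradient flows of all such functionals converge in $W_2$ if and only if $d\ge2$. The same is true for discrete gradient flows.
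\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $\mu_n$ be a discrete gradient flow. By Theorem \ref{thm:weak}, it has bounded second moments and converges in $W_1$ to a minimizer $\mu^*$. It is enough to show that $|x|^2$ is uniformly integrable along the sequence.

Suppose $\beta=0$. Choose $X_0\in\HH$ with law $\mu_0$, and let $X_{n+1}$ minimize $\hat G(\cdot)+\|\cdot-X_n\|_\HH^2/(2\tau_n)$. By \eqref{eq:lift}, $X_n$ has law $\mu_n$. Since $(X_n-X_{n+1})/\tau_n\in\partial\hat G(X_{n+1})$, Lemma \ref{lem:monotone} and the Cauchy--Schwarz inequality give
\[
|X_{n+1}(z)-X_{n+1}(z')|\le|X_n(z)-X_n(z')|\quad\text{for almost all }z,z'\in[0,1].
\]
(This Lipschitz property of the resolvent also appears in \cite{CSS}.) Iterating and averaging in $z'$, we obtain $|X_n|\le|X_0|+\EE|X_0|+\sup_k\|\mu_k\|$. The right side is a fixed function in $L^2$, which gives uniform integrability.

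Now suppose $\beta>0$. Dividing $E$ by $\beta$ and rescaling the time steps, we may assume $\beta=1$. After a translation of $\Rd$, we may also assume $\mean(\mu^*)=0$. The measure $\mu^*$ is absolutely continuous, because its entropy is finite. We apply section \ref{sec:tail} with this $\mu^*$ and with $M>\sup_n\|\mu_n\|$.

The speeds $v_n=W_2(\mu_n,\mu_{n+1})/\tau_n$ are nonincreasing by \eqref{eq:slopes}, and $\sum_{n\ge1}\tau_nv_n^2\le2(E(\mu_1)-\min E)$. Since $\sum_n\tau_n=+\infty$, it follows that $v_n\to0$. So there is $N$ such that \eqref{eq:near} holds for every step from $\mu_n$ to $\mu_{n+1}$ with $n\ge N$. Define
\[
\overline T(R)=T_{\mu_N}(R)+\frac{2C_2}{c\kappa}e^{-\kappa R}.
\]
Since $T_{\mu_N}$ is nonincreasing,
\[
\overline T-\frac{c\tau}2\overline T{}'\ge\overline T+C_2\tau e^{-\kappa R}\quad\text{for every }\tau>0 .
\]

We show by induction that $T_{\mu_n}\le\overline T$ for all $n\ge N$. This is clear for $n=N$. If it holds for $n$, then by Proposition \ref{prop:tail} the difference $k=T_{\mu_{n+1}}-\overline T$ satisfies $k-\frac{c\tau_n}2k'\le0$. Thus $e^{-2R/(c\tau_n)}k(R)$ is nondecreasing. It tends to $0$ as $R\to+\infty$, so $k\le0$.

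For $R\ge R_0+2$ and $|x|\ge2R$, we have $\Psi(g(|x|)-R)\ge\kappa^2|x|^2/8$. Therefore
\[
\sup_{n\ge N}\int_{|x|\ge2R}|x|^2\,d\mu_n\le\frac8{\kappa^2}\overline T(R),
\]
and the right side tends to $0$ as $R\to+\infty$. This completes the proof for the discrete gradient flow.

Finally, we consider the gradient flow. Replacing $\mu$ by $S(1)\mu$, we may assume $|\partial E|(\mu)<+\infty$. Fix $\tau>0$, and let $\mu_\tau^*$ be the limit in $W_2$ of $J_\tau^n\mu$. By \eqref{eq:error},
\[
\limsup_{t\to\infty}W_2(S(t)\mu,\mu_\tau^*)\le2\tau|\partial E|(\mu).
\]
As $\tau$ is arbitrary, $S(t)\mu$ is Cauchy in $W_2$ as $t\to\infty$. Its limit is a minimizer by Theorem \ref{thm:weak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
For $d\ge2$, combine Lemma \ref{lem:total} with Theorem \ref{thm:strong} for $\beta=0$. For $d=1$, use the continuous example in Theorem \ref{thm:counter}.
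\end{proof}

\appendix
\section{Alternating Projections}

Theorem \ref{thm:counter} also gives a Wasserstein analogue of Hundal's example \cite{Hundal}. We use the familiar device of projecting alternately onto an epigraph and a hyperplane; see \cite{BDNP}. The barycenter supplies the extra coordinate. We call a set convex along generalized geodesics if its convex indicator function is.

\begin{thm}
For every $d\ge1$, there are closed sets $\mathcal C_1,\mathcal C_2\subset\PP(\Rd)$, convex along generalized geodesics and containing $\delta_0$, with the following property. If $\mu\ne\delta_0$ is invariant under $x\mapsto-x$, then the alternating nearest point projections $(P_{\mathcal C_2}P_{\mathcal C_1})^n\mu$ converge to $\delta_0$ in $W_p$ for all $p<2$, but not in $W_2$.
\end{thm}

\begin{proof}
Let $E=F^2$ be as in Theorem \ref{thm:counter}, with $B$ from Proposition \ref{prop:Bm}. Write $\nu^\circ$ for the translate of $\nu$ with mean zero, and set
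\[
\mathcal C_1=\{\nu:F(\nu^\circ)\le\mean(\nu)\cdot e_1\},\qquad\mathcal C_2=\{\nu:\mean(\nu)\cdot e_1=0\}.
\]
Both sets are closed. Translating a marginal preserves the optimality of a plan, so both are convex along generalized geodesics, by Lemma \ref{lem:E}.

Recall that $W_2^2(\mu,\nu)=W_2^2(\mu^\circ,\nu^\circ)+|\mean(\mu)-\mean(\nu)|^2$. If $\mu$ is symmetric and $\nu\in\mathcal C_1$, this gives
\[
W_2^2(\mu,\nu)\ge W_2^2(\mu,\nu^\circ)+E(\nu^\circ)=\Phi(\tfrac12,\mu;\nu^\circ).
\]
By uniqueness, $J_{1/2}\mu$ is symmetric, and hence it has mean zero. So the unique nearest point to $\mu$ in $\mathcal C_1$ is $J_{1/2}\mu$ translated by $F(J_{1/2}\mu)e_1$. The unique nearest point to this measure in $\mathcal C_2$ is $J_{1/2}\mu$. Thus $(P_{\mathcal C_2}P_{\mathcal C_1})^n\mu=J_{1/2}^n\mu$, and Theorem \ref{thm:counter}(ii) applies.
\end{proof}

\end{document}
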